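\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newcommand{\bx}{\bm{x}}
\newcommand{\bv}{\bm{v}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\begin{document}

\title{\bf Global Solvability and Blow-up for a Vortex Filament\\ with Axial Flow in the Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two initial-boundary value problems for a vortex filament with axial flow which Aiki and Iguchi solved locally in time. Both are shown to be well-posed when the curvature vector lies in $H^1$. If the axial flow parameter is negative, every solution is global and straightens near the end point. If it is positive, small perturbations of the vertical filament are global, but the curvature blows up in finite time for an open set of data, which includes embedded filaments of arbitrarily small curvature.
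\end{abstract}

\section{Introduction}
This paper decides whether the following initial-boundary value problems can be solved globally in time. For $\alpha<0$,
\begin{equation}\label{neg}
\left\{\begin{array}{ll}
\bx_t=\bx_s\times\bx_{ss}+\alpha\big\{\bx_{sss}+\frac32\bx_{ss}\times(\bx_s\times\bx_{ss})\big\},& s>0,\ t>0,\\
\bx(s,0)=\bx_0(s),& s>0,\\
\bx_{ss}(0,t)=\bm0,& t>0.
\end{array}\right.
\end{equation}
For $\alpha>0$,
\begin{equation}\label{pos}
\left\{\begin{array}{ll}
\bx_t=\bx_s\times\bx_{ss}+\alpha\big\{\bx_{sss}+\frac32\bx_{ss}\times(\bx_s\times\bx_{ss})\big\},& s>0,\ t>0,\\
\bx(s,0)=\bx_0(s),& s>0,\\
\bx_s(0,t)=\be_3,\quad \bx_{ss}(0,t)=\bm0,& t>0.
\end{array}\right.
\end{equation}
The unknown $\bx=(x^1,x^2,x^3)$ is a curve in $\mathbf R^3$ with arc length $s$, and $\be_1,\be_2,\be_3$ is the standard basis. The equation is the model of Fukumoto and Miyazaki \cite{FM} for a thin vortex whose core carries an axial flow, the strength of which is measured by $\alpha$.

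Without a boundary, solutions are global for either sign of $\alpha$, as shown by Nishiyama and Tani \cite{NT,TN}. Problems (\ref{neg}) and (\ref{pos}) were posed by Aiki and Iguchi \cite{AI} as a simple model of a tornado. They proved unique solvability locally in time for compatible data with $\bx_{0ss}\in H^{1+3k}$ when $\alpha<0$ and $\bx_{0ss}\in H^{2+3k}$ when $\alpha>0$, where $k\ge1$. Their solutions are bounded in time in the top norm, and continuity in that norm was left open. We know of no later improvement for these two problems. We add the following.
\begin{itemize}
\item Both problems are well-posed for $\bx_{0ss}\in H^1$. The regularity assumed in \cite{AI} persists, with continuity in time, as long as the solution exists.
\item For $\alpha<0$ all solutions are global, and the curvature tends to zero locally uniformly as $t\to\infty$.
\item For $\alpha>0$ the same holds for small perturbations of the vertical filament, but it is false in general. We give a scale invariant criterion for blow-up, with an explicit bound on the lifespan.
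\end{itemize}
The blow-up theorem is the main contribution. It shows that the restriction to a finite time interval in \cite{AI} cannot be removed when $\alpha>0$.

We now describe the method and the work closest to it. In terms of the unit tangent $\bv:=\bx_s$, the equation reads
\begin{equation}\label{veq}
\bx_t=\bW,\qquad \bv_t=\bW_s,\qquad \bW:=\bv\times\bv_s+\alpha\big(\bv_{ss}+\tfrac32|\bv_s|^2\bv\big).
\end{equation}
Aiki and Iguchi treat (\ref{veq}) by parabolic regularization, and remark that one could instead pass to the Hirota equation. We take the latter route, using the transformation of Hasimoto \cite{Ha} in the moving frame form of Koiso \cite{Ko}. It leads to
\begin{equation}\label{hir}
\left\{\begin{array}{ll}
q_t=\alpha q_{sss}+\ii q_{ss}+\frac32\alpha|q|^2q_s+\frac{\ii}2|q|^2q,& s>0,\ t>0,\\
q(s,0)=q_0(s),& s>0,\\
q(0,t)=0,& t>0,\\
(\alpha q_{ss}+\ii q_s)(0,t)=0\quad\mbox{(only if $\alpha>0$)},& t>0.
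\end{array}\right.
\end{equation}
Well-posedness of the Hirota equation on the half-line was studied by Guo and Wu \cite{GW}. Faminskii \cite{Fa} obtained global weak solutions of higher order Schr\"odinger equations under a single Dirichlet condition, which is the situation for $\alpha<0$. Our a priori bound for this sign uses the same two functionals as \cite{AI}. So we claim no novelty for the mere existence of global solutions of (\ref{hir}) with $\alpha<0$. Alk{\i}n, Mantzavinos, and \"Ozsar{\i} \cite{AMO1,AMO2} proved local well-posedness for both signs of the dispersion, with a power nonlinearity and Dirichlet or Dirichlet--Neumann data. Our second boundary condition is of a different kind, since it makes the $L^2$ norm increase. We therefore give a self-contained local theory. It combines the smoothing effect of Kato \cite{Ka} with a maximal function estimate, as in Kenig, Ponce, and Vega \cite{KPV}.

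Blow-up on a half-line is known for the derivative Schr\"odinger equation, where Wu \cite{Wu} derived it from a virial identity. We use the Lax pair \cite{AKNS} instead. Its Jost solution $(a,b)$ at $s=0$ obeys an ordinary differential equation in time, a fact which underlies the global relation of Fokas \cite{Fo} (see Guo and Liu \cite{GL} for the Hirota equation). This equation contains the unknown trace $q_s(0,t)$. Our observation is that, under the boundary conditions of (\ref{pos}) and for a real spectral parameter $\kappa>0$, the trace cancels from one combination:
\[
\frac{\rm d}{{\rm d}t}\big(|b|^2-|a|^2\big)=2\alpha\kappa^3|b|^2 .
\]
Once positive, $|b|^2-|a|^2$ grows exponentially. But $|a|^2+|b|^2\le1$ as long as the solution exists.

Section 2 fixes the notation and states the theorems. Section 3 justifies the transformation and treats the compatibility conditions. The linear problems are solved in section 4 and the nonlinear ones in section 5. Section 6 concerns the Jost solution. Sections 7 and 8 deal with the cases $\alpha<0$ and $\alpha>0$, respectively.

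\section{Function Spaces, Notations, and Main Theorems}
Function spaces are taken over $\mathbf R_+=(0,\infty)$ unless another domain is shown. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\|\cdot\|_m$ for the norm of $H^m$. The dot product is extended bilinearly to $\mathbf C^3$. Constants $c,C>0$ may depend on $\alpha$. We fix a smooth nonincreasing function $\zeta$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes on $[1,\infty)$.

For $m=1,2$, let $\cH^m:=\{u\in H^m;\ u(0)=0\}$. With $I_j:=(j,j+1)$ for integers $j\ge0$, set
\begin{gather*}
\|u\|_{Y^m_T}:=\sup_{0\le t\le T}\|u(t)\|_m+\sup_{j}\|u\|_{L^2(0,T;H^{m+1}(I_j))},\\
[u]_T:=\Big(\sum_j\|u\|^4_{L^\infty(I_j\times(0,T))}\Big)^{1/4},\qquad
\|u\|_{X^m_T}:=\|u\|_{Y^m_T}+[u]_T .
\end{gather*}
The spaces $Y^m_T$ and $X^m_T$ consist of those $u\in C([0,T];\cH^m)$ for which the respective norm is finite.

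Let $\cA$ be the set of curves $\bx_0$ with $|\bx_{0s}|=1$ and $\bx_{0ss}\in\cH^1$, and also $\bx_{0s}(0)=\be_3$ if $\alpha>0$. It carries the distance
\[
|\bx_0(0)-\tilde\bx_0(0)|+|\bx_{0s}(0)-\tilde\bx_{0s}(0)|+\|\bx_{0ss}-\tilde\bx_{0ss}\|_1 .
\]

\begin{df}\label{sol}
A solution of {\rm(\ref{neg})} or {\rm(\ref{pos})} on $[0,T]$ is a map $\bx\in C([0,T];\cA)$ with $\bx(\cdot,0)=\bx_0$ and $\bx_{ss}\in Y^1_T$ which satisfies the equation in the sense of distributions.
\end{df}
The solutions of \cite{AI} belong to this class. The compatibility conditions below are those of \cite{AI}, and are recalled in Definition \ref{cc}.

\begin{Th}{\rm (Both signs of $\alpha$)}\label{thloc}
For every $\bx_0\in\cA$ there is a unique solution $\bx$ on a maximal interval $[0,T^*)$, where $0<T^*\le\infty$. If $T<T^*$, the solutions with data near $\bx_0$ exist on $[0,T]$ and depend continuously on the data in $C([0,T];\cA)$.

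Let $k\ge0$ be an integer, and suppose either that $l=1+3k$, or that $\alpha>0$ and $l=2+3k$. If $\bx_{0ss}\in H^l$ and the compatibility conditions hold up to order $k$, then
\[
\bx_{ss}\in\bigcap_{j=0}^kC^j\big([0,T^*);H^{l-3j}\big).
\]
\end{Th}

To state the blow-up criterion, let $\kappa>0$ and let $\by_\kappa$ be the solution of
\begin{equation}\label{bike}
\by_s=\kappa\big(\by-|\by|\,\bx_{0s}\big),\qquad \lim_{s\to\infty}|\by(s)|=1 .
\end{equation}
By Lemma \ref{geo}, it exists, is unique, and satisfies $0<|\by_\kappa|\le1$. The curve $\bx_0+\kappa^{-1}\by_\kappa/|\by_\kappa|$ is the rear track of a bicycle of length $1/\kappa$ whose front wheel follows the filament. The link between such tracks and the Lax pair is due to Bor, Levi, Perline, and Tabachnikov \cite{BLPT}. The hypothesis of (i) below says that the rear wheel is no higher than the front wheel when the latter is at the end point.

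\begin{Th}{\rm (The case $\alpha>0$)}\label{thpos}
Let $\bx_0\in\cA$.
\begin{enumerate}
\item[\rm(i)] If $\by_\kappa(0)\cdot\be_3\le0$ for some $\kappa>0$, then $T^*<\infty$. The strict inequality defines an open subset of $\cA$ and implies
\[
T^*\le\frac1{2\alpha\kappa^3}\log\frac1{|\by_\kappa(0)\cdot\be_3|}.
\]
\item[\rm(ii)] The strict inequality holds for some $\kappa$ whenever $\bx_{0s}=(\sin\theta,0,\cos\theta)$ with $\theta(0)=0$, $\theta_s\in\cH^1\cap L^1$, and $|\theta(\infty)|>\pi/2$. Moreover, for any $l\in\mathbf N$ and $\varepsilon>0$, it holds for some smooth embedded curve with $\|\bx_{0ss}\|_l<\varepsilon$ which starts at the origin, lies in $\{x^3>0\}$ for $s>0$, and has tangent $\be_3$ for all small and all large $s$.
\item[\rm(iii)] If $T^*<\infty$, then $\|\bx_{ss}(t)\|\ge c\,(T^*-t)^{-1/6}$ for $t$ near $T^*$, where $c>0$ depends only on $\alpha$.
\item[\rm(iv)] Suppose that $\ell:=\|\bx_{0s}-\be_3\|$ is finite and
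\begin{equation}\label{small}
\ell^3\big(\|\bx_{0sss}\|+2\alpha^{-2}\ell\big)<2^{-9}.
\end{equation}
Then $T^*=\infty$, and for all $t\ge0$,
\[
\|\bx_s(t)-\be_3\|=\ell,\qquad \|\bx_{sss}(t)\|\le2\|\bx_{0sss}\|+4\alpha^{-2}\ell .
\]
As $t\to\infty$, $\bx_s\to\be_3$ and $\bx_{ss}\to\bm0$ uniformly on bounded intervals of $s$.
\end{enumerate}
\end{Th}

\begin{Th}{\rm (The case $\alpha<0$)}\label{thneg}
For every $\bx_0\in\cA$ we have $T^*=\infty$, and $\sup_{t\ge0}\|\bx_{ss}(t)\|_1$ is bounded in terms of $\|\bx_{0ss}\|_1$. As $t\to\infty$, $\bx_{ss}\to\bm0$ uniformly on bounded intervals of $s$.
\end{Th}

The embedded curves in Theorem \ref{thpos} (ii) satisfy the compatibility conditions of every order, so the blow-up occurs among the solutions of \cite{AI}. They also show that (\ref{small}) cannot be replaced by smallness of $\bx_{0ss}$ in any $H^l$. As in \cite{AI}, the problems do not constrain the filament to remain embedded or above the wall for $t>0$, and we make no assertion about this.

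\section{Transformed Problem and its Compatibility Conditions}
Set
\[
B:=\alpha\partial_s^2+\ii\partial_s,\qquad L:=\partial_sB,\qquad
G(u_1,u_2,u_3):=u_1\bar u_2\big(\tfrac32\alpha\,\partial_su_3+\tfrac{\ii}2u_3\big),
\]
and $G(q):=G(q,q,q)$. The equation in (\ref{hir}) is $q_t=Lq+G(q)$. We shall use the elementary fact that $u\in L^2$ and $Lu\in H^r$, with $r\ge0$ an integer, imply $u\in H^{r+3}$ and
\begin{equation}\label{ell}
\|u\|_{r+3}\le C_r(\|Lu\|_r+\|u\|).
\end{equation}

\begin{df}\label{qsol}
A solution of {\rm(\ref{hir})} on $[0,T]$ is a function $q\in Y^1_T$ with $q(\cdot,0)=q_0$ which satisfies the equation in the sense of distributions and, if $\alpha>0$, satisfies $\big(B\int_0^tq\dd\tau\big)(0)=0$ for every $t\in[0,T]$.
\end{df}
The last condition makes sense because $G(q)\in C([0,T];L^2)$, so that $\int_0^tq\dd\tau\in H^3$ by (\ref{ell}).

\subsection{The Hasimoto Transformation}
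A {\it frame} is a pair $(\bv,\bN)$ with $\bN=\be+\ii\,\bv\times\be$, where $\bv$ and $\be$ are orthogonal unit vectors. Given a unit field $\bv(s)$ and a frame at $s=0$, we solve $\bN_s=-(\bv_s\cdot\bN)\bv$ and put $q:=\bv_s\cdot\bN$. This gives a field of frames with
\begin{equation}\label{fs}
\bv_s=\re(\bar q\bN),\qquad \bN_s=-q\bv .
\end{equation}
Conversely, $q$ and the frame at $s=0$ determine $(\bv,\bN)$ through (\ref{fs}). Differentiation gives
\begin{equation}\label{dict}
\bv_{ss}=\re(\bar q_s\bN)-|q|^2\bv,\qquad q_s=\bv_{ss}\cdot\bN,\qquad q_{ss}=\bv_{sss}\cdot\bN+|q|^2q .
\end{equation}
Continuing, we see for $l\ge1$ that $q\in H^l$ if and only if $\bv_s\in H^l$. Since frames are bounded, dominated convergence also yields the following.
\begin{enumerate}
\item[(F)] If a sequence of solutions of (\ref{fs}) converges locally uniformly, then $q$ converges in $H^l$ if and only if $\bv_s$ does.
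\end{enumerate}
For $\bx_0\in\cA$ we denote by $(\bv_0,\bN_0)$ and $q_0\in\cH^1$ the objects obtained from $\bv_0=\bx_{0s}$. The choice of $\bN_0(0)$ only affects a constant phase.

Next, set
\begin{equation}\label{pgr}
p:=\alpha q_s+\ii q,\qquad \gamma:=p_s+\tfrac\alpha2|q|^2q,\qquad R:=\tfrac12|q|^2+\alpha\im(\bar qq_s).
\end{equation}
From (\ref{fs}) and (\ref{dict}) we get $\bW=\re(\bar p\bN)+\frac\alpha2|q|^2\bv$ and $\bW_s=\re(\bar\gamma\bN)$. Thus the first equation of the system
\begin{equation}\label{ft}
\bv_t=\re(\bar\gamma\bN),\qquad \bN_t=-\gamma\bv+\ii R\bN
\end{equation}
is $\bv_t=\bW_s$. By cross differentiation, the integrability conditions for (\ref{fs}) and (\ref{ft}) are
\begin{equation}\label{flat}
R_s=\im(\bar q\gamma),\qquad q_t=\gamma_s+\ii Rq .
\end{equation}
The first is an identity, and the second is $q_t=Lq+G(q)$. We now justify the transformation at the regularity of Definition \ref{sol}.

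\begin{lm}\label{fwd}
Let $\bx$ be a solution of {\rm(\ref{neg})} or {\rm(\ref{pos})} on $[0,T]$. Then $\bN_0$ extends to a continuous field $\bN$ such that $(\bv,\bN)$ is a frame satisfying {\rm(\ref{fs})} and {\rm(\ref{ft})}, and $q=\bv_s\cdot\bN$ is a solution of {\rm(\ref{hir})}.
\end{lm}
\pf Local spaces refer here to the closed strip $[0,\infty)\times[0,T]$. The fields $\bv$ and $\bv_s$ are continuous, and $\bv_t\in L^2_{\rm loc}$. Since the strip is contractible, there is a continuous unit field orthogonal to $\bv$. Approximating it, we find a smooth field $\bm c$ nowhere parallel to $\bv$. Let $\bN'$ be built from $\be=\bv\times\bm c/|\bv\times\bm c|$. Then
\[
\bN'_s=-(\bv_s\cdot\bN')\bv+\ii\eta_1\bN',\qquad \bN'_t=-(\bv_t\cdot\bN')\bv+\ii\eta_2\bN',
\]
where $\eta_1,\eta_2$ are real, $\eta_1$ is continuous, and $\eta_2\in L^2_{\rm loc}$. We have
\[
\partial_s\eta_2-\partial_t\eta_1=(\bv\times\bv_s)\cdot\bv_t .
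\]
For smooth $\bv$ this follows by cross differentiation. In general, we approximate $\bv$ by smooth unit fields, locally uniformly and in $H^1_{\rm loc}$.

By (\ref{veq}), the right-hand side equals $R_s$, where $R=\frac12|\bv_s|^2+\alpha(\bv\times\bv_s)\cdot\bv_{ss}$ is the function in (\ref{pgr}). Hence there is a real $\psi\in H^1_{\rm loc}$ with $\psi_s=\eta_1$ and $\psi_t=\eta_2-R$. It is continuous, because $\psi_s$ is continuous and $\int_0^1\psi\dd s\in H^1(0,T)$. Set $\bN:={\rm e}^{-\ii\psi}\bN'$, with the constant in $\psi$ chosen so that $\bN(0,0)=\bN_0(0)$. Then (\ref{fs}) and (\ref{ft}) hold, and $q\in Y^1_T$ by (\ref{dict}) and (F). The identity
\[
(\bv_s\cdot\bN)_t-(\bv_t\cdot\bN)_s=\bv_s\cdot\bN_t-\bv_t\cdot\bN_s,
\]
valid for any fields in $H^1_{\rm loc}$, becomes $q_t-\gamma_s=\ii Rq$.

Finally let $\alpha>0$. Since $\gamma=\bv_t\cdot\bN$, for almost every $s$ we have
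\[
B\int_0^tq\dd\tau+\frac\alpha2\int_0^t|q|^2q\dd\tau=\Big[(\bv-\be_3)\cdot\bN\Big]_{\tau=0}^{\tau=t}-\int_0^t(\bv-\be_3)\cdot\bN_t\dd\tau .
\]
As $|\bv-\be_3|\le Cs$ and $\bN_t\in L^2_{\rm loc}$, the mean of the right-hand side over $0<s<\varepsilon$ tends to zero with $\varepsilon$. The left-hand side is continuous in $s$, so the boundary condition follows. \epf

\begin{lm}\label{stab}
Let $(\bv,\bN)$ and $(\tilde\bv,\tilde\bN)$ be continuous frames satisfying {\rm(\ref{fs})} and {\rm(\ref{ft})} with $q,\tilde q\in Y^1_T$ of norm at most $K$. Let $F$ be the orthogonal matrix with columns $\bv,\re\bN,\im\bN$, and define $\tilde F$ likewise. Then
\[
|F-\tilde F|(s,t)\le|F-\tilde F|(0,0)+C_{K,T}(1+s)^{1/2}\|q-\tilde q\|_{Y^1_T}.
\]
\end{lm}
\pf We have $F_s=F\omega_1$ and $F_t=F\omega_2$, where the skew matrices $\omega_1$ and $\omega_2$ are linear in $q$ and in $(\gamma,R)$, respectively. Hence the $s$ and $t$ derivatives of $F\tilde F^{-1}$ have norms $|\omega_1-\tilde\omega_1|$ and $|\omega_2-\tilde\omega_2|$. Integrate along the broken line through $(0,0)$, $(\sigma,0)$, $(\sigma,t)$, $(s,t)$, and average over $\sigma\in I_0$. It remains to note that $\|\omega_2-\tilde\omega_2\|_{L^2(I_0\times(0,T))}\le C_{K,T}\|q-\tilde q\|_{Y^1_T}$. \epf

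\subsection{Compatibility Conditions}
Let $\bQ_{(n)}(\bv)$ be the expression for $\partial_t^n\bv$ in terms of $s$ derivatives which results from repeated use of (\ref{veq}). On unit fields it agrees with the one in \cite{AI}.

\begin{df}\label{cc}
A datum $\bx_0\in\cA$ with $\bx_{0ss}\in H^{1+3k}$ satisfies the compatibility conditions up to order $k$ if $\partial_s\bQ_{(n)}(\bv_0)(0)=\bm0$ for $0\le n\le k$ and, when $\alpha>0$, $\bQ_{(n)}(\bv_0)(0)=\bm0$ for $1\le n\le k$.
\end{df}
From now on $m=1$ if $\alpha<0$, and $m\in\{1,2\}$ if $\alpha>0$. Define
\[
D_m:=\big\{u\in H^{m+3};\ u(0)=Lu(0)=0,\ \mbox{and }Bu(0)=0\mbox{ if }\alpha>0\big\}.
\]
For $q_0\in H^{m+3k}$ and $n\le k$, let $q_{(n)}\in H^{m+3(k-n)}$ be the value of $\partial_t^nq$ at $t=0$ computed formally from $q_t=Lq+G(q)$.

\begin{lm}\label{cclm}
If $\bx_{0ss}\in H^{m+3k}$ and the compatibility conditions hold up to order $k$, then
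\begin{equation}\label{ccq}
q_{(n)}\in D_m\quad(0\le n<k),\qquad q_{(k)}\in\cH^m .
\end{equation}
\end{lm}
\pf The equation for $q$ and (\ref{ft}) define a formal time derivative on polynomials in $\bv,\bN,\bar\bN$ and the $s$ derivatives of $q,\bar q$. By (\ref{flat}) it commutes with $\partial_s$, so its $n$-th power sends $\bv$ to $\bQ_{(n)}(\bv)$. Leibniz' rule applied to $q=\bv_s\cdot\bN$ gives $q_{(n)}(0)=0$ for $n\le k$. Consequently the formal time derivatives of $G(q)$ and $|q|^2q$ of order less than $k$ vanish at $s=0$, and $Lq_{(n)}(0)=q_{(n+1)}(0)=0$ for $n<k$. If $\alpha>0$, Leibniz' rule applied to $Bq+\frac\alpha2|q|^2q=\bv_t\cdot\bN$ gives $Bq_{(n)}(0)=0$ for $n<k$. \epf

\section{Existence and Estimates for the Linear Problems}
Both estimates of this section come from one identity. Let $w\in H^3$, and let $\phi$ be real and bounded together with its derivatives up to order three. Since $2\re(\bar wLw)=\partial_s\{2\re(\bar wBw)-\alpha|w_s|^2\}$, integration by parts yields
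\begin{equation}\label{kato}
\begin{aligned}
2\re(\phi Lw,w)={}&\int_0^\infty\big\{3\alpha\phi'|w_s|^2+2\phi'\im(\bar ww_s)-\alpha\phi'''|w|^2\big\}\dd s\\
&+\Big\{\phi\big(\alpha|w_s|^2-2\re(\bar wBw)\big)+2\alpha\phi'\re(\bar ww_s)-\alpha\phi''|w|^2\Big\}\Big|_{s=0}.
\end{aligned}
\end{equation}

\begin{lm}\label{max}
Let $T\le1$. If $u\in Y^1_T$ satisfies $u_t=Lu+f$ with $f\in L^1(0,T;L^2)$, then
\[
[u]_T\le CK,\qquad K:=\sup_{0\le t\le T}\|u(t)\|_1+\|f\|_{L^1(0,T;L^2)} .
\]
\end{lm}
\pf For $j\ge2$, take for $\phi$ a translate of a fixed cut-off function, equal to $1$ on $I_j$ and supported in $J_j:=(j-1,j+2)$. There are no boundary terms in (\ref{kato}). Applying it to mollifications of $u$ in $s$ and passing to the limit, we obtain
\[
\sup_t\|u(t)\|^2_{L^2(I_j)}\le\|u(\cdot,0)\|^2_{L^2(J_j)}+C\int_0^T\!\!\int_{J_j}\big(|u_s|^2+|u|^2+|f||u|\big)\dd s\dd t .
\]
The terms $j=0,1$ are trivially bounded, so $\sum_j\sup_t\|u(t)\|^2_{L^2(I_j)}\le CK^2$. We conclude by the inequality $\|u\|^4_{L^\infty(I_j)}\le C\|u\|^2_{L^2(I_j)}\|u\|^2_1$. \epf

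\begin{pr}\label{lin}
The operator $L$ with domain $D_m$ generates a strongly continuous semigroup $S(t)$ on $\cH^m$. For $T\le1$, $u_0\in\cH^m$, and $f\in L^1(0,T;\cH^m)$, the function
\[
\mathcal S[u_0,f](t):=S(t)u_0+\int_0^tS(t-\tau)f(\tau)\dd\tau
\]
satisfies
\begin{equation}\label{linest}
\|\mathcal S[u_0,f]\|_{X^m_T}\le C\big(\|u_0\|_m+\|f\|_{L^1(0,T;H^m)}\big).
\end{equation}
\end{pr}
\pf For each $j$, choose a smooth $\phi_j\ge1$ with $\alpha\phi_j'\le0$ everywhere and $|\phi_j'|\ge1$ on $I_0\cup I_j$, such that $\phi_j$ and its first three derivatives are bounded uniformly in $j$. With this weight, the integral in (\ref{kato}) is at most
\[
-2|\alpha|\int_{I_0\cup I_j}|w_s|^2\dd s+C\|w\|^2 .
\]
Let $u\in D_m$. We apply (\ref{kato}) three times.
\begin{itemize}
\item With $w=u$ and $\phi=1$, it gives $2\re(Lu,u)=\alpha|u_s(0)|^2$.
\item With $w=u_s$ and $\phi=\phi_j$, we have $Bw(0)=Lu(0)=0$, and the boundary terms are at most $C|u_s(0)|^2$. For $\alpha<0$ this follows from Young's inequality and the negative term $\alpha\phi_j(0)|u_{ss}(0)|^2$. For $\alpha>0$ it follows from $|u_{ss}(0)|\le\alpha^{-1}|u_s(0)|$.
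\item If $m=2$, we also take $w=Bu$ and $\phi=\phi_j$. Then $w(0)=w_s(0)=0$, and the boundary terms vanish.
\end{itemize}
The expression
\[
\langle u,u\rangle_j:=\|u\|^2+(\phi_ju_s,u_s)+(m-1)(\phi_jBu,Bu)
\]
defines an inner product on $\cH^m$ which is equivalent to the usual one, uniformly in $j$. Using $|u_s(0)|^2\le\varepsilon\|u_{ss}\|^2_{L^2(I_0)}+C_\varepsilon\|u_s\|^2$, we arrive at
\begin{equation}\label{diss}
2\re\langle Lu,u\rangle_j+c\|u\|^2_{H^{m+1}(I_j)}\le C\langle u,u\rangle_j ,
\end{equation}
with $c$ and $C$ independent of $j$.

Next we solve $(\lambda-L)u=g$ for $g\in\cH^m$ and large $\lambda>0$. Extending $g$ to $\mathbf R$ and using the Fourier transform, we find a particular solution in $H^{m+3}$. The roots of $\alpha z^3+\ii z^2=\lambda$ are asymptotic to the cube roots of $\lambda/\alpha$. If $\alpha<0$, one root $z_1$ has negative real part, and adding a multiple of ${\rm e}^{z_1s}$ gives $u(0)=0$. If $\alpha>0$, there are two distinct such roots $z_1,z_2$. Since $B{\rm e}^{z_ns}=(\lambda/z_n){\rm e}^{z_ns}$, adding a combination of the two exponentials gives $u(0)=Bu(0)=0$. In both cases $Lu(0)=\lambda u(0)-g(0)=0$, so $u\in D_m$.

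The Lumer--Phillips theorem \cite[Section 1.4]{Pa} now yields the semigroup. (In a Hilbert space, density of the domain follows from dissipativity and surjectivity.) By (\ref{diss}), Gronwall's inequality, and density, $\|S(\cdot)u_0\|_{Y^m_T}\le C\|u_0\|_m$. Minkowski's inequality gives the corresponding bound for the integral term, and Lemma \ref{max} completes (\ref{linest}). \epf

We also need two standard facts on semigroups; see \cite[Section 3.1]{ABHN} and \cite[Section 4.2]{Pa}. Let $u_0\in\cH^m$ and $f\in L^1(0,T;\cH^m)$.
\begin{enumerate}
\item[(S1)] A function $u\in C([0,T];\cH^m)$ equals $\mathcal S[u_0,f]$ if and only if, for all $t$, we have $\int_0^tu\dd\tau\in D_m$ and $u(t)=u_0+L\int_0^tu\dd\tau+\int_0^tf\dd\tau$.
\item[(S2)] If $u_0\in D_m$ and $f\in W^{1,1}(0,T;\cH^m)$, then $u=\mathcal S[u_0,f]$ takes values in $D_m$, belongs to $C^1([0,T];\cH^m)$, and satisfies $u_t=\mathcal S[Lu_0+f|_{t=0},f_t]$.
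\end{enumerate}

\section{Construction of the Solution}
\subsection{Existence for the Transformed Problem}
The H\"older and Gagliardo--Nirenberg inequalities on a unit interval give
\[
\|G(u_1,u_2,u_3)\|_{H^m(I_j)}\le C\sum_{\rm cyc}\|u_1\|_{H^{m+1}(I_j)}\|u_2\|_{L^\infty(I_j)}\|u_3\|_{L^\infty(I_j)},
\]
where the sum is over cyclic permutations of the indices. We square, integrate in $t$, and sum over $j$ by the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{tri}
\|G(u_1,u_2,u_3)\|_{L^1(0,T;H^m)}\le CT^{1/2}\sum_{\rm cyc}\|u_1\|_{Y^m_T}[u_2]_T[u_3]_T .
\end{equation}
Moreover $G(u_1,u_2,u_3)$ vanishes at $s=0$ when $u_1,u_2,u_3\in X^m_T$.

\begin{pr}\label{qloc}
For $q_0\in\cH^1$, problem {\rm(\ref{hir})} has a unique solution on a maximal interval $[0,T^*)$, and
\begin{equation}\label{life}
T^*\ge c\big(1+\|q_0\|^2+\|q_{0s}\|^{2/3}\big)^{-3}.
\end{equation}
For $T<T^*$, the solution map is Lipschitz from a neighborhood of $q_0$ in $\cH^1$ to $Y^1_T$. If $q_0\in H^l$ with $l=m+3k$ and {\rm(\ref{ccq})} holds, then $\partial_t^nq\in C([0,T^*);H^{l-3n})$ for $0\le n\le k$.
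\end{pr}
\pf {\it Uniqueness.} Let $q$ be a solution on $[0,T]$ with $T\le1$. Lemma \ref{max} shows that $q\in X^1_T$, so $G(q)\in L^1(0,T;\cH^1)$ by (\ref{tri}). The equation, (\ref{ell}), and the boundary conditions then give $\int_0^tq\dd\tau\in D_1$. In view of (S1), the solutions are exactly the fixed points in $X^1_T$ of
\[
\Gamma(u):=\mathcal S[u_0,G(u)],\qquad u_0=q_0 .
\]
By (\ref{linest}) and (\ref{tri}), any two solutions satisfy
\begin{equation}\label{diff}
\|q-\tilde q\|_{X^1_T}\le C\|q_0-\tilde q_0\|_1+CT^{1/2}\big(\|q\|_{X^1_T}+\|\tilde q\|_{X^1_T}\big)^2\|q-\tilde q\|_{X^1_T}.
\end{equation}
Applying this on successive short intervals proves uniqueness.

{\it Existence.} Assume (\ref{ccq}). For $m=1$ and $k=0$ this only says that $q_0\in\cH^1$. Put $K:=1+\|q_0\|_m$ and
\[
\|u\|_*:=\sum_{n=0}^k\frac{\varepsilon^n}{n!}\|\partial_t^nu\|_{X^m_T}.
\]
Let $\mathcal Z$ be the complete metric space of all $u$ with $\|u\|_*\le2C_0K$ and $\partial_t^nu|_{t=0}=q_{(n)}$ for $0\le n<k$, where $C_0$ is a large constant depending only on $\alpha$. As $\varepsilon\to0$, the norm $\|\cdot\|_*$ of
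\[
\zeta(t/\sqrt\varepsilon)\sum_{0\le n<k}\frac{t^n}{n!}q_{(n)}
\]
is at most $C\|q_0\|_m+o(1)$. So we may fix $\varepsilon>0$ such that $\mathcal Z$ is not empty and $\sum_{n\le k}\varepsilon^n\|q_{(n)}\|_m/n!\le K$.

For $u\in\mathcal Z$, (\ref{tri}) gives $G(u)\in W^{k,1}(0,T;\cH^m)$, and $\partial_t^nG(u)|_{t=0}=q_{(n+1)}-Lq_{(n)}$ for $n<k$. Hence, by (S2),
\[
\partial_t^n\Gamma(u)=\mathcal S[q_{(n)},\partial_t^nG(u)]\qquad(0\le n\le k).
\]
Leibniz' rule, (\ref{linest}), and (\ref{tri}) now show that, for $u,\tilde u\in\mathcal Z$,
\[
\|\Gamma(u)\|_*\le C_0K+CT^{1/2}K^3,\qquad \|\Gamma(u)-\Gamma(\tilde u)\|_*\le CT^{1/2}K^2\|u-\tilde u\|_* .
\]
Thus $\Gamma$ is a contraction of $\mathcal Z$ for $T=cK^{-4}$. The case $m=1$, $k=0$ gives the maximal solution, and Lipschitz dependence follows by iterating (\ref{diff}).

{\it Lifespan.} For $\lambda\ge1$, the function $\lambda^{-1}q(s/\lambda,t/\lambda^3)$ solves (\ref{hir}) with the coefficient $\ii$ replaced by $\ii/\lambda$ in the equation and in the boundary condition. The proofs of (\ref{linest}) and (\ref{tri}) hold for this problem with constants independent of $\lambda$. For $\lambda=1+\|q_0\|^2+\|q_{0s}\|^{2/3}$, the rescaled datum has $H^1$ norm at most $\sqrt2$. This proves (\ref{life}).

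{\it Regularity.} By (S2), condition (\ref{ccq}) holds again at every time of the interval on which the fixed point was constructed. The construction can therefore be repeated as long as $\|q(t)\|_m$ stays bounded. If $m=2$, we have
\[
\|q\|_{X^2_T}\le C\|q_0\|_2+CT^{1/2}\|q\|^2_{X^1_T}\|q\|_{X^2_T},
\]
and iteration shows that $\|q(t)\|_2$ cannot become unbounded before $T^*$. Hence $\partial_t^nq\in C([0,T^*);H^m)$ for $n\le k$.

Suppose that, for some $r\ge m$, each $\partial_t^nq$ with $n\le k$ is continuous with values in $H^{\min(r,l-3n)}$. If $l-3n\ge r+1$, then $L\partial_t^nq=\partial_t^{n+1}q-\partial_t^nG(q)$ is continuous with values in $H^{\max(r-2,0)}$. By (\ref{ell}), $\partial_t^nq$ is continuous with values in $H^{r+1}$. Induction on $r$ ends the proof. \epf

We call a solution {\it regular} if $q_0\in C_c^\infty(\mathbf R_+)$. Such data satisfy (\ref{ccq}) for all $k$, so a regular solution is smooth in $t$ with values in every $H^l$. They are dense in $\cH^1$, so every solution is a limit in $Y^1_T$ of regular ones, for any $T<T^*$.

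\subsection{Reconstruction of the Filament}
\noindent{\it Proof of Theorem {\rm\ref{thloc}}.} Let $q$ be the solution with datum $q_0$, and let $T<T^*$. If $q$ is regular, (\ref{flat}) and the Frobenius theorem give a smooth frame which solves (\ref{fs}) and (\ref{ft}) and equals $(\bv_0,\bN_0)$ at $t=0$. When $\alpha>0$ we have $\gamma(0,t)=0$, and so $\bv(0,t)=\be_3$.

For general $q$, take regular approximations and keep the frame at $(0,0)$ fixed. By Lemma \ref{stab} the frames converge locally uniformly, while $\gamma$ and $R$ converge in $L^2_{\rm loc}$. The limit therefore solves (\ref{fs}) and (\ref{ft}), with the same initial and boundary conditions. By (\ref{dict}) and (F), $\bv_s\in Y^1_T$. Since $\bW\in C([0,T];L^2)$, we may define
\begin{equation}\label{rec}
\bx(t):=\bx_0+\int_0^t\bW\dd\tau .
\end{equation}
Then $\bx_s=\bv$, and $\bx(0,t)=\int_0^1\{\bx-(1-s)\bv\}\dd s$ is continuous in $t$. So $\bx$ is a solution.

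Conversely, by Lemma \ref{fwd} any solution gives rise to a solution of (\ref{hir}). Proposition \ref{qloc} determines $q$, Lemma \ref{stab} determines $\bv$, and (\ref{rec}) determines $\bx$. This proves uniqueness, and shows that $\bx$ and $q$ have the same maximal time.

If a sequence of data converges in $\cA$, we choose convergent frames at $s=0$. The initial frames then converge locally uniformly, and the functions $q_0$ converge in $\cH^1$ by (F). Continuous dependence follows from Proposition \ref{qloc}, Lemma \ref{stab}, (\ref{rec}), and (F), the last being applied along arbitrary convergent sequences of times.

Finally, under the compatibility conditions, Lemma \ref{cclm}, Proposition \ref{qloc}, and (F) give $\bv_s\in C([0,T^*);H^l)$. The time derivatives are then read off from (\ref{veq}). \epf

\subsection{Energy Identities}
Set
\[
M:=\|q\|^2=\|\bv_s\|^2,\qquad E:=\|q_s\|^2-\tfrac14\|q\|_{L^4}^4=\|\bv_{ss}\|^2-\tfrac54\|\bv_s\|^4_{L^4}.
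\]
From the inequality $\|u\|^2_{L^\infty}\le\|u\|\|u_s\|$ for $u\in\cH^1$, we get
\begin{equation}\label{coer}
\|q_s\|^2\le2E+\tfrac1{16}M^3 .
\end{equation}

\begin{lm}\label{energy}
Regular solutions satisfy
\begin{equation}\label{flux}
\frac{{\rm d}M}{{\rm d}t}=\alpha|q_s(0,t)|^2,\qquad \frac{{\rm d}E}{{\rm d}t}=\alpha|q_{ss}(0,t)|^2 .
\end{equation}
For any solution, $M$ and $E$ are nonincreasing if $\alpha<0$. If $\alpha>0$, they are nondecreasing and $E-\alpha^{-2}M$ is constant.
\end{lm}
\pf The first identity follows from (\ref{kato}) and $2\re(\bar qG(q))=\frac34\alpha(|q|^4)_s$. For the second, put $\mu:=q_{ss}+\frac12|q|^2q$ and $\nu:=\im(\bar qq_s)$. Then $q_t=\ii\mu+\alpha\mu_s+\ii\alpha\nu q$ and $\nu_s=\im(\bar q\mu)$. Since $q$ and $q_t$ vanish at $s=0$,
\[
\frac{{\rm d}E}{{\rm d}t}=-2\re(q_t,\mu)=-\alpha\int_0^\infty(|\mu|^2+\nu^2)_s\dd s=\alpha|q_{ss}(0,t)|^2 .
\]
If $\alpha>0$, we have $\alpha|q_{ss}(0,t)|=|q_s(0,t)|$. The assertions on general solutions follow by approximation. \epf

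\section{The Associated Spectral Problem}
For $\kappa\in\mathbf C$, consider the Zakharov--Shabat system
\begin{equation}\label{zs}
\Psi_s=U\Psi,\qquad \Psi=\begin{pmatrix}a\\ b\end{pmatrix},\qquad U:=\begin{pmatrix}0&-\bar q/2\\ q/2&\kappa\end{pmatrix}.
\end{equation}
Each of its solutions satisfies
\begin{equation}\label{mono}
\partial_s|\Psi|^2=2(\re\kappa)|b|^2 .
\end{equation}

\subsection{The Jost Solution}
\begin{lm}\label{jost}
Let $q\in L^2$ and $\re\kappa>0$. There is a unique solution of {\rm(\ref{zs})} with $\Psi\to(1,0)$ as $s\to\infty$. It satisfies
\begin{equation}\label{jb}
0<|\Psi|\le1,\qquad |a-1|\le\frac{\|q\|^2}{4\re\kappa},\qquad |b|^2\le\frac{\|q\|^2}{8\re\kappa}.
\end{equation}
With respect to the supremum norm, it is holomorphic in $\kappa$ and a $C^1$ function of $q$ in the real Banach space $L^2$.
\end{lm}
\pf By (\ref{mono}), a solution which tends to zero at infinity vanishes identically. This gives uniqueness. For existence we solve
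\begin{equation}\label{volt}
b(s)=-\frac12\int_s^\infty{\rm e}^{\kappa(s-\sigma)}(qa)(\sigma)\dd\sigma,\qquad a(s)=1+\frac12\int_s^\infty(\bar qb)(\sigma)\dd\sigma .
\end{equation}
Eliminating $b$ gives $a=1+\mathcal Ka$. By Young's inequality, $\mathcal K$ maps bounded continuous functions on $[s_0,\infty)$ to ones vanishing at infinity, with norm at most $\|q\|^2_{L^2(s_0,\infty)}/(4\re\kappa)$. For large $s_0$ the Neumann series converges, uniformly near a given $(q,\kappa)$. We continue the solution to $[0,s_0]$ by (\ref{zs}). Since $\mathcal K$ is holomorphic in $\kappa$ and quadratic in $q$, this also proves the last assertion. The first bound in (\ref{jb}) follows from (\ref{mono}), and the other two then follow from (\ref{volt}). \epf

From now on $\Psi$ denotes this solution.

\begin{lm}\label{geo}
Let $\kappa>0$, and let $(\bv,\bN)$ satisfy {\rm(\ref{fs})} with $q\in\cH^1$. Then
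\[
\by:=(|a|^2-|b|^2)\bv-2\re(a\bar b\bN)
\]
is the unique solution of $\by_s=\kappa(\by-|\by|\bv)$ with $|\by|\to1$ as $s\to\infty$, and $|\by|=|\Psi|^2$.
\end{lm}
\pf Put $\rho:=|\Psi|^2$, $d:=|a|^2-|b|^2$, and $z:=2\bar ab$. Then $|\by|^2=d^2+|z|^2=\rho^2$, and (\ref{zs}) gives
\[
d_s=-\re(\bar qz)-\kappa(\rho-d),\qquad z_s=\kappa z+qd .
\]
Together with (\ref{fs}), this yields $\by_s=\kappa(\by-\rho\bv)$.

The computation applies to any solution of (\ref{zs}), and the map $(a,b)\mapsto(d,z)$ is onto $\mathbf R\times\mathbf C$. By uniqueness for the initial value problem, any other solution $\tilde\by$ with $|\tilde\by|\to1$ thus comes from a solution $\tilde\Psi$ of (\ref{zs}) with $|\tilde\Psi|\to1$. The determinant of $\Psi$ and $\tilde\Psi$ is a bounded multiple of ${\rm e}^{\kappa s}$, hence zero. So $\tilde\Psi$ is $\Psi$ times a constant of modulus one, and $\tilde\by=\by$. \epf

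\subsection{Time Evolution at the Boundary}
\begin{lm}\label{evol}
Let $q$ be a regular solution of {\rm(\ref{hir})}, let $\kappa>0$, and put $\Omega:=\alpha\kappa^3+\ii\kappa^2$. At $s=0$ we have
\begin{equation}\label{ab}
a_t=\tfrac12(\kappa\bar p-\bar\gamma)\,b,\qquad b_t=\Omega b+\tfrac12(\kappa p+\gamma)\,a .
\end{equation}
\end{lm}
\pf Set
\[
h:=\ii R+\tfrac\alpha2\kappa|q|^2,\qquad g_\pm:=\gamma\pm\kappa p+\alpha\kappa^2q,\qquad
V:=\frac12\begin{pmatrix}-h&-\bar g_-\\ g_+&2\Omega+h\end{pmatrix}.
\]
From (\ref{pgr}) and (\ref{flat}) we compute
\begin{gather*}
(\partial_s-\kappa)g_+=q_t-(h+\Omega)q,\qquad (\partial_s+\kappa)\bar g_-=\bar q_t+(h+\Omega)\bar q,\\
2h_s=\bar qg_+-q\bar g_- .
\end{gather*}
These are the entries of the identity $U_t-V_s+UV-VU=0$. Therefore $Z:=\Psi_t-V\Psi$ solves (\ref{zs}).

Let $s\to\infty$. By Lemma \ref{jost}, $\Psi-(1,0)$ is a $C^1$ function of $t$ with values in the continuous functions vanishing at infinity, so $\Psi_t\to0$. Also $V\to{\rm diag}(0,\Omega)$, so $V\Psi\to0$. Hence $Z\equiv0$ by (\ref{mono}). At $s=0$ we have $q=h=0$, and (\ref{ab}) follows. \epf

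\section{Global Behavior in the Case $\alpha<0$}
We first prove the decay statement in a form which covers both signs. The use of Liouville's theorem is in the spirit of Bennewitz's proof \cite{Be} of the Borg--Marchenko theorem.

\begin{pr}\label{decay}
Let $\alpha\ne0$. If $T^*=\infty$ and $M$ is bounded, then $q(\cdot,t)\to0$ uniformly on bounded intervals as $t\to\infty$.
\end{pr}
\pf By Lemma \ref{energy} and (\ref{coer}), $q(t)$ is bounded in $H^1$, and $M$ and $E$ have finite limits. Fix $\kappa>0$. For regular solutions, (\ref{ab}), $|a|\le1$, and (\ref{flux}) give
\[
\big|b(0,t+1)-{\rm e}^\Omega b(0,t)\big|^2\le C_\kappa\big(|M(t+1)-M(t)|+|E(t+1)-E(t)|\big).
\]
By approximation on $[0,t+1]$, this holds for our solution as well. The right-hand side tends to zero, so the finite number $\beta:=\limsup_{t\to\infty}|b(0,t)|$ satisfies $\beta={\rm e}^{\alpha\kappa^3}\beta$. Thus $b(0,t;\kappa)\to0$ for every $\kappa>0$.

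Let $t_n\to\infty$. Along a subsequence, $q(t_n)$ converges uniformly on bounded intervals to some $q^*$, and it suffices to show that $q^*=0$. Put $\kappa_0:=1+\sup M$ and $\Pi:=\{\re\kappa>\kappa_0\}$. By (\ref{jb}) and Montel's theorem, we may assume that $\Psi(0,t_n;\kappa)$ converges on $\Pi$ to a holomorphic pair $(a^*,b^*)$ with $|a^*|\ge3/4$. Since $b^*$ vanishes for real $\kappa$, it vanishes identically.

Let $\Phi=(\Phi_1,\Phi_2)$ solve (\ref{zs}) with potential $q^*$ and $\Phi(0)=(1,0)$. For fixed $s$ it is entire in $\kappa$. On $\Pi$ we have $\Psi(s,t_n;\kappa)\to a^*(\kappa)\Phi(s;\kappa)$, so $|\Phi|\le4/3$ there. Outside $\Pi$, (\ref{mono}) gives $|\Phi|\le{\rm e}^{\kappa_0s}$. By Liouville's theorem, $\Phi$ does not depend on $\kappa$. The equation $\partial_s\Phi_2=\frac12q^*\Phi_1+\kappa\Phi_2$ then forces $\Phi_2=0$. Hence $\Phi_1=1$ and $q^*=0$. \epf

\noindent{\it Proof of Theorem {\rm\ref{thneg}}.} Lemma \ref{energy} and (\ref{coer}) give
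\[
\|q(t)\|_1^2\le M(0)+2E(0)+\tfrac1{16}M(0)^3\qquad(0\le t<T^*).
\]
Applying (\ref{life}) with initial time $t$, we see that $T^*=\infty$. The bound for $\|\bx_{ss}\|_1$ follows from (\ref{dict}). Since $|\bx_{ss}|=|q|$, Proposition \ref{decay} gives the decay. \epf

\section{Blow-up and Global Existence in the Case $\alpha>0$}
\subsection{The Blow-up Criterion}
\noindent{\it Proof of Theorem {\rm\ref{thpos} (i)}.} Fix $\kappa>0$ and set
\[
\Delta(t):=|b(0,t)|^2-|a(0,t)|^2 .
\]
By Lemma \ref{geo} and $\bv_0(0)=\be_3$, we have $\Delta(0)=-\by_\kappa(0)\cdot\be_3$. This depends continuously on $\bx_0\in\cA$ by Lemma \ref{jost}, which proves the openness.

For a regular solution, the boundary conditions give $\gamma(0,t)=0$. Hence, by (\ref{ab}),
\[
\Delta'=2\alpha\kappa^3|b|^2+\kappa\re(pa\bar b)-\kappa\re(\bar p\bar ab)=2\alpha\kappa^3|b|^2 ,
\]
where all functions are evaluated at $s=0$. The integrated form of this identity passes to the limit by Proposition \ref{qloc} and Lemma \ref{jost}. So, for every solution, $\Delta\in C^1([0,T^*))$ and
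\[
\Delta'(t)=2\alpha\kappa^3|b(0,t)|^2\ge2\alpha\kappa^3\Delta(t).
\]
Combined with (\ref{jb}), this yields
\[
\Delta(0)\,{\rm e}^{2\alpha\kappa^3t}\le\Delta(t)\le1\qquad(0\le t<T^*).
\]
If $\Delta(0)>0$, the bound on $T^*$ follows. If $\Delta(0)=0$, then $|b(0,0)|^2=\frac12|\Psi(0,0)|^2>0$. So $\Delta$ is positive for small $t>0$, and we start from such a time. \epf

\subsection{Initial Data which Lead to Blow-up}
\noindent{\it Proof of Theorem {\rm\ref{thpos} (ii)}.} For $\bv_0=(\sin\theta,0,\cos\theta)$, take $\bN_0=(\cos\theta,0,-\sin\theta)+\ii\be_2$. Then $q_0=\theta_s$ is real, and so is $\Psi$ for $\kappa>0$. Write
\[
(a,b)=|\Psi|\big(\cos(\vartheta/2),-\sin(\vartheta/2)\big),
\]
where $\vartheta(s;\kappa)$ is continuous in $s$ and tends to $0$ as $s\to\infty$. By Lemma \ref{jost}, $\vartheta(0;\kappa)$ is continuous in $\kappa$ and tends to $0$ as $\kappa\to\infty$. From (\ref{zs}) and Lemma \ref{geo},
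\[
\vartheta_s=\kappa\sin\vartheta-\theta_s,\qquad \by_\kappa(0)\cdot\be_3=|\Psi(0)|^2\cos\vartheta(0;\kappa).
\]
By (\ref{volt}) and $|\Psi|\le1$, we have $|\Psi(s)-(1,0)|\le\int_s^\infty|\theta_s|\dd\sigma$ for all $\kappa>0$. Hence, for all large $s_0$ and all $\kappa>0$,
\[
|\vartheta(0;\kappa)-\theta(s_0)|\le|\vartheta(s_0;\kappa)|+\kappa s_0\le C\int_{s_0}^\infty|\theta_s|\dd\sigma+\kappa s_0 .
\]
Letting $\kappa\to0$ and then $s_0\to\infty$, we find that $\vartheta(0;\kappa)\to\theta(\infty)$ as $\kappa\to0$. If $|\theta(\infty)|>\pi/2$, the intermediate value theorem gives a $\kappa$ with $\cos\vartheta(0;\kappa)<0$. This proves the first assertion.

For the second, take a smooth $\theta$ which equals $0$ for $s\le2$ and $2\pi$ for $s\ge3$. The corresponding curve starting at the origin has a loop, and its height is at least $\min(s,1)$. Let $\chi\ge0$ be smooth and positive exactly on $(1,4)$, and replace the tangent by
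\[
\frac{\bv_0+\delta\chi\be_2}{\sqrt{1+\delta^2\chi^2}} .
\]
For small $\delta>0$, the new curve $\bx_0$ still lies in $\{x^3>0\}$ for $s>0$, and it satisfies the strict inequality by openness. Its second coordinate is nondecreasing, and strictly increasing on $[1,4]$. Since the curve is vertical on $[0,1]$ and on $[4,\infty)$, it is embedded.

Finally consider the dilations $\bx_0^\lambda(s):=\lambda\bx_0(s/\lambda)$. The solution of (\ref{bike}) for $\bx_0^\lambda$ with parameter $\kappa/\lambda$ is $\by_\kappa(s/\lambda)$. So every $\bx_0^\lambda$ satisfies the strict inequality, while $\|\bx^\lambda_{0ss}\|_l\le C_l\lambda^{-1/2}$ for $\lambda\ge1$. \epf

For this family, part (i) gives $T^*\le C\lambda^3$, while (\ref{life}) gives $T^*\ge c\lambda^3$ for $\lambda\le1$. Thus both lifespan bounds have the correct order as $\lambda\to0$.

\subsection{Growth of the Curvature}
\noindent{\it Proof of Theorem {\rm\ref{thpos} (iii)}.} By (\ref{life}), Lemma \ref{energy}, and (\ref{coer}),
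\begin{gather*}
T^*-t\ge c\big(1+M(t)+\|q_s(t)\|^{2/3}\big)^{-3},\\
\|q_s(t)\|^2\le2E(0)+2\alpha^{-2}M(t)+\tfrac1{16}M(t)^3 .
\end{gather*}
If $T^*<\infty$, it follows that $M(t)\to\infty$ as $t\to T^*$. For $t$ near $T^*$ we then have $1+M+\|q_s\|^{2/3}\le3M$, so that $M(t)\ge c(T^*-t)^{-1/3}$. \epf

\subsection{Global Solutions near the Vertical Filament}
\noindent{\it Proof of Theorem {\rm\ref{thpos} (iv)}.} We first show that $\|\bv-\be_3\|$ is conserved. For a regular solution, at $s=0$,
\[
x^3_t=\alpha\,\bv_{ss}\cdot\bv=-\alpha|\bv_s|^2=0 .
\]
By continuous dependence, $x^3(0,t)$ is constant for every solution. Integrating by parts, we get for $\lambda>0$
\[
\int_0^\infty\zeta(s/\lambda)\big\{(1-v^3)-(1-v_0^3)\big\}\dd s=\frac1\lambda\int_0^\infty\zeta'(s/\lambda)(x^3-x_0^3)\dd s .
\]
The right-hand side tends to zero as $\lambda\to\infty$, because $\bx-\bx_0\in L^2$ by (\ref{rec}). Since $2(1-v^3)=|\bv-\be_3|^2$, monotone convergence gives $\|\bv(t)-\be_3\|=\ell$.

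Put $r(t):=\|\bv_{ss}(t)\|$ and $\delta(t):=\|\bv(t)-\be_3\|_{L^\infty}$. Integration by parts gives
\[
M\le\ell r,\qquad \delta^4\le\ell^2M\le\ell^3r,
\]
and
\[
\|\bv_s\|_{L^4}^4=-\int_0^\infty(\bv-\be_3)\cdot(|\bv_s|^2\bv_s)_s\dd s\le3\delta\|\bv_s\|_{L^4}^2\,r .
\]
Suppose that $\ell^3r(t)\le2^{-8}$ at some time $t$. Then $\delta(t)\le1/4$, and Lemma \ref{energy} yields
\[
\tfrac14r(t)^2\le\big(1-\tfrac{45}4\delta(t)^2\big)r(t)^2\le E(t)\le r(0)^2+\alpha^{-2}\ell\,r(t).
\]
Hence $r(t)\le2r(0)+4\alpha^{-2}\ell$, and (\ref{small}) gives the strict inequality $\ell^3r(t)<2^{-8}$. Since $r$ is continuous and $\ell^3r(0)<2^{-8}$, these bounds hold on all of $[0,T^*)$. In particular $M$ is bounded, so $T^*=\infty$ by part (iii). Proposition \ref{decay} gives $\bv_s\to\bm0$ uniformly on bounded intervals, and $\bv(0,t)=\be_3$ then gives $\bv\to\be_3$. \epf

\end{document}
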